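\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\LieB}{\mathrm{LieB}}
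\newcommand{\DPois}{\mathrm{DPois}}
\newcommand{\Frob}{\mathrm{Frob}_\diamond}
\newcommand{\K}{\mathrm{K}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\db}[2]{\{\!\!\{#1,#2\}\!\!\}}
\newcommand{\ac}{{\scriptstyle\text{\rm !`}}}

\title{Rectification of homotopy gebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18M85; Secondary 17B62, 17B63, 18M70}
\keywords{Properads, rectification, Lie bialgebras, double Poisson gebras, Frobenius gebras}

\begin{document}

\begin{abstract}
We prove that every homotopy Lie bialgebra and every homotopy double Poisson gebra with finite-dimensional homology is quasi-isomorphic to a strict one. No nilpotence or connectivity is assumed, and the isomorphism class of the strict model is a complete invariant of the homotopy type. We also rectify the $\infty$-morphisms between finite-dimensional strict gebras. In place of free gebras, which do not exist, the proof uses explicit gebras built on a discrete half-line, whose strict derivations account for all homotopy deformations. Finally, we show that there is no rectification theorem for Koszul properads in general: a trace identity obstructs it for a homotopy involutive Frobenius gebra of dimension two.
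\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

\paragraph{\bf The rectification problem}
In characteristic $0$, a homotopy algebra over a Koszul operad can always be replaced by a strict one: it suffices to apply the bar construction and then the cobar construction \cite[Section~11.4.3]{LV12}. Structures whose operations have several outputs are encoded by properads and are called \emph{gebras}. Most of the operadic homotopy theory is now available for them, including Koszul duality \cite{Val07} and the homotopy transfer theorem \cite{HLV21}. Hoffbeck, Leray and Vallette have also constructed a simplicial category of $\cP_\infty$-gebras and shown that $\infty$-quasi-isomorphic $\cP_\infty$-gebras are related by zig-zags of quasi-isomorphisms \cite{HLV25}.

Rectification is the missing piece. As these authors point out, there is no free gebra, and hence no cobar construction. Their results therefore take place among $\cP_\infty$-gebras, and they leave two questions open. Is every $\cP_\infty$-gebra quasi-isomorphic to a differential graded (dg) $\cP$-gebra? Can an $\infty$-morphism between dg $\cP$-gebras be realised by a zig-zag which stays among dg $\cP$-gebras?
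\medskip

\paragraph{\bf Lie bialgebras and double Poisson gebras}
Our main result answers the first question for two basic examples: the properad $\LieB$ of Lie bialgebras and the properad $\DPois$ of Van den Bergh's double Poisson gebras \cite{VdB08}.

\begin{theointro}[\bf\ref{thm:Main}]
Let $\cP$ be $\LieB$ or $\DPois$. Every $\cP_\infty$-gebra $A$ with finite-dimensional homology is related by a zig-zag of quasi-isomorphisms to a dg $\cP$-gebra $\R(A)$. The graded $\cP$-gebra underlying $\R(A)$ depends only on the graded vector space $H(A)$. Two such gebras $A$ and $B$ are $\infty$-quasi-isomorphic if and only if $\R(A)$ and $\R(B)$ are isomorphic.
\end{theointro}

So all the higher operations can be stored in the differential of one fixed strict gebra. Any construction defined for strict gebras can be applied to $\R(A)$, and its result depends up to isomorphism only on the homotopy type of $A$.

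By Leray--Vallette \cite{LeV22}, homotopy double Poisson gebras are the pre-Calabi--Yau algebras whose operations have at least one input between any two consecutive outputs. Double Poisson gebras were known to give examples of pre-Calabi--Yau algebras \cite{IKV19, FH19, Yeu18}. The theorem is a converse up to homotopy, for this class and in the proper case.
\medskip

\paragraph{\bf Rectification of $\infty$-morphisms}
The same models answer the second question for finite-dimensional gebras.

\begin{theointro}[\bf\ref{thm:Morphisms}]
Let $\cP$ be $\LieB$ or $\DPois$. Every $\infty$-morphism $A\rightsquigarrow B$ between finite-dimensional dg $\cP$-gebras is represented, up to homotopy, by a span $A\xleftarrow{\sim}R\to B$ of strict morphisms of dg $\cP$-gebras.
\end{theointro}

In particular, such a gebra is formal as a $\cP_\infty$-gebra if and only if it is formal as a dg $\cP$-gebra.
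\medskip

\paragraph{\bf Obstructions to rectification}
The main theorem extends neither to all Koszul properads nor to all gebras.

\begin{theointro}[\bf\ref{thm:Frob} and \ref{thm:Infinite}]
There is a homotopy involutive Frobenius gebra of dimension $2$ which is not $\infty$-quasi-isomorphic to any strict one, of any dimension. There are also a homotopy Lie bialgebra and a homotopy double Poisson gebra of countable dimension with this property.
\end{theointro}

We do not treat involutive Lie bialgebras or associative bialgebras. We also leave open whether the $\infty$-morphisms between infinite-dimensional strict gebras with finite-dimensional homology can be rectified.
\medskip

\paragraph{\bf Method and earlier work}
In rational homotopy theory, one obtains all the homotopy types with given cohomology by perturbing the differential of a single quasi-free model \cite{HS79, SS12}. This works because the derivations of the model compute its deformation complex. We take this last property as a definition, which makes sense without free objects, and call the resulting gebras \emph{versal}. The main task is to construct some.

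We place one copy of a symplectic vector space on each vertex of a half-line and keep the functions with connected support. Their bracket is constant on generators, so its relations hold strictly. Every obstruction to deforming the differential can be pushed to infinity along the half-line. Connectedness keeps each length finite-dimensional, so that the transposed bracket takes values in the ordinary tensor product. The use of a half-line is suggested by the Poisson sigma model and the universal bulk theories of Butson--Yoo \cite{BY16}. Solving a master equation with auxiliary conjugate variables goes back to the BFV formalism \cite{Sta97}.

The closest earlier construction is Tamarkin's functor from Gerstenhaber algebras to conilpotent Lie bialgebras \cite{Tam07}, studied further in \cite{GY16, Saf18}. It reduces rectification to an operadic question when the Chevalley--Eilenberg algebra remembers the homotopy type, which is a nilpotence condition. We use its dual form in Lemma~\ref{lem:Cobar}. The theorem of Petersen--Roca i Lucio--Yalin \cite{PRY26} concerns another step, from homotopy coherent coalgebras to coalgebras over a cofibrant operad. Johnson-Freyd \cite{JF14} found an obstruction of genus one to quasilocal homotopy Frobenius structures on the circle. Our Frobenius obstruction also lives in genus one, but it involves no locality condition.
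\medskip

\paragraph{\bf Layout}
Section~\ref{sec:Versal} introduces versal models and shows that they yield rectification. Section~\ref{sec:Koszul} translates versality, for our two properads, into three properties of an algebra with a bracket. Section~\ref{sec:Combs} constructs such algebras and proves the rectification theorems. Section~\ref{sec:Obstructions} contains the counterexamples.
\medskip

\paragraph{\bf Conventions}
The ground field $\kk$ has characteristic $0$. Complexes are homologically $\mathbb{Z}$-graded, $s$ is the suspension, and signs follow the Koszul rule. Finite-dimensional refers to the total dimension. Operations of arity $(m,n)$ have $m$ outputs and $n$ inputs. The generators of $\LieB$, of $\DPois$ and of the Frobenius properad have degree $0$, and there are no units or counits. We write $S^+$ and $T^+$ for the augmentation ideals of the symmetric and tensor algebras.

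\section{Versal models}\label{sec:Versal}

After recalling the results of the properadic calculus that we need, we isolate the properties of a strict gebra which allow it to play the role of a bar-cobar resolution.

\subsection{Properadic calculus}\label{subsec:Calculus}
Let $\cP$ be a Koszul properad, let $\cC=\cP^{\ac}$ be its Koszul dual coproperad, and let $\cP_\infty=\Omega\cC$. The coproperad $\cC$ is graded by a \emph{weight}. Its components of weight $0$, $1$ and $2$ are the identity, the suspended generators and the doubly suspended relations. A $\cP_\infty$-gebra structure on a complex $A$ is a Maurer--Cartan element $\alpha$ of the convolution algebra $\g_{\cC,A}=\Hom_\Sy(\overline{\cC},\End_A)$. It is \emph{strict}, that is a dg $\cP$-gebra, when $\alpha$ is concentrated in weight $1$.

An \emph{$\infty$-morphism} $f\colon(A,\alpha)\rightsquigarrow(B,\beta)$ is an element of degree $0$ of $\Hom_\Sy(\cC,\End^A_B)$ such that
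\begin{equation}\label{eq:Morph}
\partial f=f\rhd\alpha-\beta\lhd f\ .
\end{equation}
To compute $f\rhd\alpha$, one decomposes an element of $\cC$ along connected graphs on two levels which have a single non-trivial vertex on the side of the inputs. This vertex is labelled by $\alpha$, and all the vertices of the other level by $f$. In $\beta\lhd f$, the single vertex is on the side of the outputs. We denote by $f_{(0)}\colon A\to B$ the component of weight $0$. One calls $f$ an \emph{$\infty$-quasi-isomorphism} when $f_{(0)}$ is a quasi-isomorphism, an \emph{$\infty$-isotopy} when $f_{(0)}=\id$, and \emph{strict} when $f=f_{(0)}$. We use the following results.

\begin{enumerate}
\item[(P1)] Every $\cP_\infty$-gebra $A$ is $\infty$-quasi-isomorphic to a $\cP_\infty$-gebra structure on $H(A)$, and every $\infty$-quasi-isomorphism admits one in the opposite direction \cite[Theorems~4.14 and~4.18]{HLV21}.
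\item[(P2)] Being $\infty$-quasi-isomorphic is equivalent to being related by a zig-zag of strict quasi-isomorphisms of $\cP_\infty$-gebras \cite[Theorem~1.16]{HLV25}.
\item[(P3)] The brackets of the convolution algebras and the polarisations of $f\rhd\alpha$ and $-\beta\lhd f$ make
\[\mathfrak{k}_{\cC,A,B}=s\g_{\cC,A}\oplus\Hom_\Sy(\cC,\End^A_B)\oplus s\g_{\cC,B}\]
into a shifted $\mathrm{L}_\infty$-algebra. Its Maurer--Cartan elements are the triples $(\alpha,f,\beta)$ formed by two structures and an $\infty$-morphism \cite[Theorems~2.6 and~2.14]{HLV25}. Twisting by $\alpha$ and $\beta$ gives a shifted $\mathrm{L}_\infty$-algebra $\h_{\alpha,\beta}$ on the middle summand. The Kan complexes $\MC_\bullet(\h_{\alpha,\beta})$ are the mapping spaces of a simplicial category \cite[Section~3.2]{HLV25}, which defines \emph{homotopies} of $\infty$-morphisms.
\end{enumerate}

Given a Maurer--Cartan element $x$ and an element $\eta$ of degree $1$ in a complete shifted $\mathrm{L}_\infty$-algebra, we denote by $\eta\cdot x$ the value at time $1$ of the gauge flow $\dot x_t=d^{x_t}(\eta)$ starting at $x$. Here $d^{x_t}$ is the twisted differential. The flow is a $1$-simplex of $\MC_\bullet$. In $\h_{\alpha,\beta}$, it is computed by induction on the weight, and it changes $f_{(0)}$ by the boundary of $\eta_{(0)}$, up to sign.

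\subsection{Length and order}
In the rest of this section, we assume that $\cP$ has finitely many generators, in arities $(m,n)$ with $m,n\geqslant1$ and $m+n\geqslant3$. We also assume that $\cC$ is a codioperad, which means that its decomposition maps only involve graphs of genus $0$. Then $\cC$ is finite-dimensional in each arity, and $\cC(1,1)$ is spanned by the identity.

A \emph{length-graded complex} is a direct sum $W=\bigoplus_{\ell\geqslant1}W_\ell$ of finite-dimensional complexes. We set $W^\vee=\bigoplus_\ell W_\ell^*$. A multilinear map with $m$ outputs which raises the total length by $e$ is said to have \emph{order}
\[2(m-1)-e\ .\]
The order is additive under composition along graphs of genus $0$.

\begin{definition}[Length-graded gebra]
A \emph{length-graded gebra} is a dg $\cP$-gebra $(W,d,\alpha)$ on a length-graded complex, whose generating operations have order $0$.
\end{definition}

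Let $W$ be such a gebra, let $V=W_1$, and let $p\colon W\to V$ be the projection. Let $U$ be a finite-dimensional complex, placed in length $1$. A map $W_{\ell_1}\otimes\cdots\otimes W_{\ell_n}\to U^{\otimes m}$ has order $m+\ell_1+\cdots+\ell_n-2$. Therefore
\[\h_U:=\Hom_\Sy(\cC,\End^W_U)=\prod_{r\geqslant0}\h_{U,r}\]
is the product of its components of order $r$. They are finite-dimensional, and $\h_{U,0}=\Hom(V,U)$ lies in weight $0$. In the same way, $\g_{\cC,U}$ is the product of its components of order $m+n-2\geqslant1$.

The outputs of a generating operation of $W$ have total length at least $n+2(m-1)>m$, so they are killed by $p^{\otimes m}$. Hence, for any chain map $q\colon V\to U$, the composite $qp$ is a strict morphism from $W$ to $U$ equipped with the zero structure. Linearising \eqref{eq:Morph} at $qp$ gives a differential
\[\partial_q=\partial_{\mathrm{int}}+\delta_q\]
on $\h_U$, which preserves the order. The first term comes from the differentials of $W$ and $U$ and preserves the weight. The second one raises the weight by $1$: the map $\delta_q(\varphi)$ applies a generating operation of $W$, feeds one of its outputs to $\varphi$, and feeds the other ones to $qp$.

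A \emph{derivation} of $W$ is a homogeneous endomorphism $\xi$ which commutes with the generating operations, when it acts on tensor powers by the Leibniz rule. In this case $\delta_{\id}(p\xi)=0$, since $p^{\otimes m}$ kills these operations. So $\xi\mapsto p\xi$ is a chain map from derivations to $(\h_V,\partial_{\id})$, up to sign.

\begin{definition}[Versal model]\label{def:Versal}
Let $V$ be a finite-dimensional complex. Consider a length-graded gebra $W$ with $W_1=V$, and a dg Lie algebra $\dd=\prod_{r\geqslant1}\dd_r$, graded by $r$, with a morphism to the dg Lie algebra of derivations of $W$ under which $\dd_r$ lowers the length by $r$. The pair $(W,\dd)$ is a \emph{versal model} of $V$ when the following conditions hold.
\begin{enumerate}
\item[(V1)] The complex $W_\ell$ is acyclic for $\ell\geqslant2$.
\item[(V2)] The map $\dd_r\to(\h_{V,r},\partial_\id)$, $\xi\mapsto p\xi$, is a quasi-isomorphism for $r\geqslant1$.
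\item[(V3)] For every surjective chain map $q\colon V\to U$, the homology of $(\h_U,\delta_q)$ is concentrated in weight $0$.
\end{enumerate}
\end{definition}

\subsection{The rectification criterion}

\begin{theorem}\label{thm:Criterion}
Let $(W,\dd)$ be a versal model of $V$, and let $\beta$ be a $\cP_\infty$-gebra structure on $V$.
\begin{enumerate}
\item There are a Maurer--Cartan element $\theta$ of $\dd$ and an $\infty$-quasi-isomorphism
\[f\colon\R(V,\beta):=(W,d+\theta,\alpha)\rightsquigarrow(V,\beta)\]
whose component of order $0$ is $p$.
\item Up to isomorphism, the dg $\cP$-gebra $\R(V,\beta)$ depends only on the $\infty$-isotopy class of $\beta$.
\item The Kan complexes $\MC_\bullet(\dd)$ and $\MC_\bullet(\g_{\cC,V})$ are weakly equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Twist $\mathfrak{k}_{\cC,W,V}$ by $\alpha$ and consider its subalgebra $\h_V\oplus s\g_{\cC,V}$. Let $\dd$ act on $\h_V$ by precomposition, and trivially on $s\g_{\cC,V}$. This is an action by strict derivations of the $\mathrm{L}_\infty$-structure. Indeed, each input of $\beta\lhd f$ is an input of one copy of $f$. The same holds for $f\rhd\alpha$, except for the inputs of $\alpha$, and $\dd$ commutes with $\alpha$. We can thus form the semi-direct product $s\dd\oplus\h_V\oplus s\g_{\cC,V}$, whose operations all preserve the order.

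The element $p$ is a Maurer--Cartan element of order $0$. We may twist by it, since the sums involved are finite on each element of $\cC$. Let $\m$ be the part of positive order of the twisted algebra. It is complete for the filtration by the order. By (P3), its Maurer--Cartan elements are the triples $(\theta,f-p,\beta)$ where $\theta$ and $\beta$ are Maurer--Cartan elements and where $f\colon(W,d+\theta,\alpha)\rightsquigarrow(V,\beta)$ is an $\infty$-morphism with component $p$ in order $0$. The two projections
\[s\dd\longleftarrow\m\longrightarrow s\g_{\cC,V}\]
are strict surjective morphisms.

Both kernels are acyclic in each order. The kernel on the right is the cone of the map in (V2). The kernel on the left is the cone of the map from $\g_{\cC,V}$ to $\prod_{r\geqslant1}\h_{V,r}$ given by precomposition with the tensor powers of $p$. Filter this map by the weight, which is bounded in each order. Only the internal differentials remain, and we get a quasi-isomorphism by (V1). A morphism of complete $\mathrm{L}_\infty$-algebras which is a quasi-isomorphism on each step of the filtration induces a weak equivalence on $\MC_\bullet$ \cite{DR15}. This proves (3).

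Let $\mathfrak{n}$ be the kernel on the right. Suppose that a lift of $\beta$ to $\m$ satisfies the Maurer--Cartan equation in orders $<r$. The defect in order $r$ is a cycle of $\mathfrak{n}$, hence a boundary, so it can be removed by changing the lift in order $r$. By induction, $\beta$ lifts to a Maurer--Cartan element $(\theta,f-p,\beta)$. Since $\theta$ lowers the length, $V$ is a subcomplex of $(W,d+\theta)$. The quotient is filtered by the acyclic complexes $W_\ell$, $\ell\geqslant2$, so it is acyclic. As $f_{(0)}$ is the identity on $V$, it is a quasi-isomorphism. This proves (1).

If $\eta$ has positive order and $\eta'$ has order $r\geqslant1$, the flow equation gives
\begin{equation}\label{eq:Gauge}
(\eta+\eta')\cdot x\equiv\eta\cdot x+\partial\eta'\quad\text{modulo orders}>r\ ,
\end{equation}
where $\partial$ is the part of $d^x$ which preserves the order. When two Maurer--Cartan lifts of $\beta$ agree in orders $<r$, their difference in order $r$ is a cycle of $\mathfrak{n}$, hence a boundary. Using \eqref{eq:Gauge} inductively, we find one element $\eta\in\mathfrak{n}$ which carries any given lift to any other. Projecting to $\dd$, we get $d+\theta'=e^{\xi}(d+\theta)e^{-\xi}$ for some $\xi\in\dd$ of degree $0$. The derivation $\xi$ lowers the length, so $e^\xi$ is an automorphism of the graded $\cP$-gebra $W$. Thus $\R(V,\beta)$ does not depend on the lift. Finally, if $g\colon(V,\beta)\rightsquigarrow(V,\beta')$ is an $\infty$-isotopy, then $(\theta,g\circledcirc f-p,\beta')$ is a lift of $\beta'$ with the same $\theta$. This proves (2).
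\end{proof}

Condition (V3) gives these gebras a partial cofibrancy property.

\begin{proposition}\label{prop:Strict}
Let $(W,\dd)$ be a versal model of $V$ and let $(U,\gamma)$ be a dg $\cP$-gebra. Any $\infty$-morphism $f\colon\R(V,\beta)\rightsquigarrow(U,\gamma)$ such that $f_{(0)}(V)=U$ is homotopic to a strict morphism.
\end{proposition}

\begin{proof}
Let $q\colon V\to U$ be the restriction of $f_{(0)}$. The component of order $0$ of $f$ is $qp$. Suppose that the components of order $<r$ all have weight $0$, for some $r\geqslant1$. Let $\varphi$ be the part of highest weight $w$ of the component of order $r$, and assume $w\geqslant1$.

Consider \eqref{eq:Morph} in order $r$ and weight $w+1$. The left-hand side vanishes. Since $\alpha$ and $\gamma$ have weight $1$, each term on the right contains a component of $f$ of positive weight, and so of order at least $r$. All its other factors must then have order $0$, so they are $\alpha$ and copies of $qp$. The equation thus reads $\delta_q\varphi=0$. By (V3), we have $\varphi=-\delta_q\eta'$ with $\eta'$ of order $r$ and weight $w-1$. Adding $\partial_q\eta'$ to the component of order $r$ lowers its highest weight, and after finitely many such steps it has weight $0$. By \eqref{eq:Gauge} and induction on $r$, the sum $\eta$ of all these elements $\eta'$ is such that $\eta\cdot f$ is strict.
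\end{proof}

\section{Koszul duality for Lie bialgebras and double Poisson gebras}\label{sec:Koszul}

In this section and the next one, $\cP$ is $\LieB$ or $\DPois$. We treat the two cases in parallel, always in this order. Each properad has one generator with one output (the Lie bracket, or the product) and one generator with two outputs (the cobracket, or the double bracket). In a length-graded gebra, the first one preserves the length and the second one raises it by $2$. We dispose of the first one by operadic Koszul duality.

\subsection{The two properads}\label{subsec:Two}
A \emph{double Poisson gebra} is an associative algebra $A$ with an operator $\rho(u\otimes v)=\db{u}{v}$ on $A\otimes A$ such that
\[\rho_{21}=-\rho_{12}\ ,\qquad\rho_{12}\rho_{23}+\rho_{23}\rho_{31}+\rho_{31}\rho_{12}=0\ ,\]
and such that $\db{u}{-}$ is a derivation for the outer bimodule structure of $A\otimes A$. We use the following facts from \cite[Section~2]{VdB08}. On a free algebra, a skew-symmetric double bracket can be prescribed on generators, and the double Jacobi relation can be checked there. Multiplying the two outputs defines a bracket $\{u,v\}$. It makes $A/[A,A]$ into a Lie algebra, which acts on $A$ by derivations of both the product and the double bracket.

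The properads $\LieB$ and $\DPois$ are Koszul \cite{Val07, Ler20}, and their Koszul duals are codioperads. For a finite-dimensional complex $E$, there are identifications
\begin{equation}\label{eq:Convolution}
\begin{aligned}
\Hom_\Sy(\LieB^{\ac},\End_E)&\cong s^2\prod_{m,n\geqslant1}S^m(s^{-1}E)\otimes S^n\big((sE)^*\big)\ ,\\
\Hom_\Sy(\DPois^{\ac},\End_E)&\cong s\prod_{m\geqslant1}\Big(\prod_{n_1,\ldots,n_m\geqslant1}\ \bigotimes_{i=1}^m E\otimes\big((sE)^*\big)^{\otimes n_i}\Big)_{\mathbb{Z}/m}\ .
\end{aligned}
\end{equation}
Under them, the convolution product contracts one input letter of its first argument with one output letter of its second argument. In the first case its commutator is the big bracket, see \cite{Kra07} and \cite[Section~6]{HLV21}. In the second case it is the necklace bracket of cyclic words \cite[Sections~1 and~2]{LeV22}. The weights are $m+n-2$ and $n_1+\cdots+n_m-1$ respectively.

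\subsection{Bracket algebras}

\begin{definition}[Bracket algebra]
A \emph{bracket algebra} is a dg Gerstenhaber algebra with bracket of degree $1$, respectively a dg double Poisson gebra, on a length-graded complex $\cA$, whose product preserves the length and whose (double) bracket lowers it by $2$.
\end{definition}

For a length-graded gebra $W$, let $\K(W)$ be $S^+((sW)^\vee)$, respectively $T^+((sW)^\vee)$, with the transpose of the Chevalley--Eilenberg differential, respectively of the bar differential. For a bracket algebra $\cA$, let $\Omega\cA^\vee$ be the cobar construction of the coalgebra $\cA^\vee$. It is the free Lie algebra, respectively the free associative algebra, on $s^{-1}\cA^\vee$. In the Lie case, the following lemma is the dual form of a construction of Tamarkin \cite{Tam07}, see also \cite{Saf18}.

\begin{lemma}\label{lem:Cobar}\leavevmode
\begin{enumerate}
\item The transpose of the operation with two outputs of $W$ extends uniquely to a bracket algebra structure on $\K(W)$.
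\item The transpose of the bracket of $\cA$ extends uniquely to a length-graded gebra structure on $\Omega\cA^\vee$. The length-homogeneous derivations of $\cA$ act on it by derivations, by transposition.
\item The counit $\varepsilon\colon\K(\Omega\cA^\vee)\to\cA$ is a quasi-isomorphism of bracket algebras.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\LieB$, point (1) is the usual Gerstenhaber structure on the cochains of a Lie bialgebra. For (2), the transposed bracket is a Lie cobracket on $G=s^{-1}\cA^\vee$. It extends uniquely to a $1$-cocycle on the free Lie algebra. Its co-Jacobiator and its commutator with the differential are $1$-cocycles too, so it suffices to check that they vanish on $G$. There they are the transposes of the Jacobi identity, of the compatibility of the bracket with $d_\cA$, and of the Leibniz rule.

For $\DPois$, points (1) and (2) are the same statement, apart from the lengths. Transposing the double Jacobi relation and exchanging the indices $1$ and $3$ gives back the same relation. So the transpose of $\rho$, conjugated by the suspension, defines a double Poisson bracket on the free algebra $T^+(G)$. Its commutator with the quadratic part of the differential is a derivation in each variable. On generators, this commutator has one component in $G^{\otimes2}\otimes G$ and one in $G\otimes G^{\otimes2}$. They are the transposes of the Leibniz rules for $\db{uv}{w}$ and for $\db{u}{vw}$, so they vanish. The linear part of the differential commutes with the double bracket because $\rho$ is a chain map.

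In both cases, the claim about derivations is checked on generators in the same way. The map $\varepsilon$ is the transpose of the unit of the bar-cobar adjunction for the length-graded coalgebra $\cA^\vee$, so it is a quasi-isomorphism \cite[Section~11.3]{LV12}. On generators, it is the restriction of linear forms to $G$. It preserves the brackets since $G$ is stable under the operation with two outputs.
\end{proof}

\subsection{A criterion for versality}
Let $\cA$ be a bracket algebra with $\cA_1=(sV)^*$, and let $q\colon V\to U$ be a chain map between finite-dimensional complexes. We set
\[\Phi_U(\cA):=S^+(s^{-1}U)\otimes\cA\ ,\qquad\text{respectively}\qquad\Phi_U(\cA):=\bigoplus_{m\geqslant1}\big((U\otimes\cA)^{\otimes m}\big)_{\mathbb{Z}/m}\ ,\]
where the letters from $U$ have length $1$. The map $q$ defines a cycle $\kappa=\sum_iu_i\otimes a^i$ of length $2$, with $a^i\in\cA_1$. Declaring the letters from $U$ central for the bracket, we get an operator $\{\kappa,-\}$ on $\Phi_U(\cA)$. It replaces one factor $a\in\cA$ by
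\[\sum_i\pm u_i\{a^i,a\}\ ,\qquad\text{respectively}\qquad\sum_i\pm\db{a^i}{a}'\otimes u_i\otimes\db{a^i}{a}''\ .\]
The bracket vanishes on $\cA_1\otimes\cA_1$ for length reasons, so $\{\kappa,\kappa\}=0$. We equip $\Phi_U(\cA)$ with the sum of the internal differential and $\{\kappa,-\}$. The functor $\Phi_U$ preserves quasi-isomorphisms, as one sees in each length by filtering by the number of letters from $U$.

\begin{lemma}\label{lem:Identification}
For any length-graded gebra $W$, the complex $(\h_{U,r},\partial_q)$ is isomorphic, up to a shift, to the component of length $r+2$ of $\Phi_U(\K(W))$. The operator $\delta_q$ corresponds to the sum of $\{\kappa,-\}$ and of the quadratic part of the differential of $\K(W)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:Convolution} to $E=W\oplus U$, one length at a time, and keep the words whose input letters come from $W$ and whose output letters come from $U$. This identifies the underlying spaces and the internal differentials. The element $\delta_q(\varphi)$ has two parts. In the first one, the generator with one output is contracted with an input letter of $\varphi$. This is the quadratic differential of $\K(W)$. In the second one, the two outputs of the other generator are contracted with an input letter of $\varphi$ and with the input letter of $qp=\kappa$. By the coassociativity of $\cC$, it is computed by two successive convolution products. This is $\{\kappa,\varphi\}$, since the bracket of $\K(W)$ is the transpose of that generator. The overall signs of the two parts can be adjusted by changing the signs of the input and output letters.
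\end{proof}

\begin{proposition}\label{prop:Reduction}
Let $\cA$ be a bracket algebra with $\cA_1=(sV)^*$. Let $\dd=\prod_{r\geqslant1}\dd_r$ be a dg Lie algebra, graded by $r$, such that $\bigoplus_r\dd_r$ acts on $\cA$ by derivations, with $\dd_r$ raising the length by $r$. Assume the following.
\begin{enumerate}
\item[(A1)] The map from $S^+(\cA_1)$, respectively $T^+(\cA_1)$, to $\cA$ is a quasi-isomorphism.
\item[(A2)] For $q=\id_V$ and $r\geqslant1$, the map $\xi\mapsto(\id\otimes\xi)(\kappa)$ is a quasi-isomorphism, up to a shift, from $\dd_r$ to the component of length $r+2$ of $\Phi_V(\cA)$.
\item[(A3)] For $q$ surjective, the homology of $\Phi_U(\cA)$ for the differential $\{\kappa,-\}$ alone is concentrated in the part with exactly one letter from $U$.
\end{enumerate}
Then $(\Omega\cA^\vee,\dd)$ is a versal model of $V$.
\end{proposition}

\begin{proof}
Let $W=\Omega\cA^\vee$, so that $W_1=V$. The cobar construction preserves quasi-isomorphisms of length-graded coalgebras. By (A1), $W$ is thus quasi-isomorphic, in each length, to the bar-cobar construction of the trivial algebra $V$. This gives (V1).

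The composite of $\xi\mapsto p\xi$ with the quasi-isomorphism $\Phi_V(\varepsilon)$ is, up to sign, the map of (A2). This gives (V2).

Since $W$ is free as a graded algebra, the homology of $\K(W)$ for the quadratic differential is the space of linear forms which vanish on decomposable elements. This subspace of $\K(W)$ is a copy of $\cA$. It is stable under the bracket, which restricts to that of $\cA$, because the operation with two outputs is homogeneous for the number of generators of $W$. Filtering by the number of letters from $U$, we see that
\[\big(\Phi_U(\cA),\{\kappa,-\}\big)\subset\big(\Phi_U(\K(W)),\delta_q\big)\]
is a quasi-isomorphism. In this subcomplex, the words with $m$ letters from $U$ have weight $m-1$. So (A3) gives (V3).
\end{proof}

\section{Combs and rectification}\label{sec:Combs}

We fix a finite-dimensional complex $V$ and construct a bracket algebra satisfying (A1)--(A3). In both cases, its letters are placed on the vertices of the following graph, the \emph{comb}:
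\[
\begin{tikzcd}[row sep=small]
&Y_0\ar[d,dash]&Y_1\ar[d,dash]&Y_2\ar[d,dash]&\\
X_{-1}\ar[r,dash]&X_0\ar[r,dash]&X_1\ar[r,dash]&X_2\ar[r,dash]&\cdots
\end{tikzcd}
\]
The index of a letter is called its \emph{level}. The bracket pairs $X_j$ with $Y_j$, and the differential sends $Y_j$ to $X_{j-1}\oplus X_{j+1}$. The differential of $V$ induces a further differential $d_V$, which anticommutes with the other ones. We omit it in the acyclicity arguments below. This is harmless, since they all reduce to finite-dimensional bicomplexes.

\subsection{The commutative comb}
Let $\cP=\LieB$. We set
\[X_j=(sV)^*\ \ (j\text{ even}),\qquad X_j=s^{-1}V\ \ (j\text{ odd}),\qquad Y_j=s^{-1}X_j^*\ \ (j\geqslant0)\ .\]
All letters have length $1$. The pairings between $X_j$ and $Y_j$ define a Gerstenhaber bracket on the symmetric algebra on these letters, for which $X_{-1}$ is central. For $j\geqslant0$, let $\kappa_j\in X_{j-1}\otimes X_j$ be the canonical element, of degree $-2$. These elements commute with each other. We thus get a differential
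\[D=d_V+\sum_{j\geqslant0}\{\kappa_j,-\}=d_V+d^-+d^+\ ,\]
where the derivation $d^\pm$ kills every $X_j$ and maps $Y_j$ isomorphically onto $X_{j\pm1}$. On the subalgebra of non-negative levels, we use the differential $d=D-\{\kappa_0,-\}$.

\begin{definition}[Connected monomial]
A monomial is \emph{connected} when its levels form a non-empty interval and when it contains a letter from $X_j$ for every $j$ in this interval. It is \emph{pure} when it belongs to some $S^+(X_j)$.
\end{definition}

\begin{lemma}\label{lem:Connected}
The bracket of two connected monomials is a sum of connected monomials, whose interval is the union of the two intervals. If neither monomial is pure, then none of these terms is pure.
\end{lemma}

\begin{proof}
Each term is obtained by removing a letter of $Y_j$ from one monomial $u$ and a letter of $X_j$ from the other one $v$. The two intervals meet at $j$, and $u$ keeps its letters from $X_j$. This proves the first claim. If the term is pure, it lies in $S^+(X_j)$, and so does $v$.
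\end{proof}

Let $\cA$ be the span of the connected monomials of lowest level $0$, with differential $d$. Such a monomial of length $\ell$ only involves levels $<\ell$, so $\cA$ is finite-dimensional in each length. By Lemma~\ref{lem:Connected}, it is a bracket algebra, with $\cA_1=X_0$.

For $r\geqslant1$, let $\cH_r$ be the space of possibly \emph{infinite} sums of connected monomials of length $r+2$ which are not pure. Let $\cH'_r$ be the subspace of those which do not involve $X_{-1}$. Since the $\kappa_j$ are connected and not pure, $(\cH_r,D)$ and $(\cH'_r,d)$ are complexes. By Lemma~\ref{lem:Connected}, a given monomial occurs in the brackets of finitely many pairs, so $\dd=\prod_{r\geqslant1}s\cH'_r$ is a dg Lie algebra. An element of $\cA$ has a non-zero bracket with only finitely many monomials of $\cH'_r$. So $\dd_r$ acts on $\cA$, by derivations which raise the length by $r$.

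\begin{lemma}\label{lem:Koszul}
Let $M^{\geqslant j}$ and $M^{\leqslant j}$ be the spans of the connected monomials of lowest level $j\geqslant0$ and of highest level $j\geqslant-1$ respectively. The inclusions of $S^+(X_j)$ into $(M^{\geqslant j},d^+)$ and into $(M^{\leqslant j},d^-)$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
We argue by induction on the length, for all $j$ at once. We have
\[M^{\geqslant j}=S^+(X_j)\otimes S(Y_j)\otimes\big(\kk\oplus M^{\geqslant j+1}\big)\ \supset\ S^+(X_j)\otimes S(Y_j)\otimes S(X_{j+1})\ .\]
Filter by the number of letters from $Y_j$. The first factor has positive length, so the induction hypothesis applies to the last one, and this inclusion is a quasi-isomorphism. The Koszul complex $S(Y_j)\otimes S(X_{j+1})$ has homology $\kk$, which proves the first claim. The second one is proved in the same way, from $M^{\leqslant j}=S^+(X_j)\otimes S(Y_j)\otimes(\kk\oplus M^{\leqslant j-1})$ and $M^{\leqslant-1}=S^+(X_{-1})$.
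\end{proof}

\begin{proposition}\label{prop:ComComb}
The pair $(\cA,\dd)$ satisfies \textup{(A1)--(A3)} for $\LieB$.
\end{proposition}

\begin{proof}
(A1) Give the letters of $X_j$ the height $j$ and those of $Y_j$ the height $j+1$. The total height is preserved by $d^+$ and lowered by $d^-$. It defines a finite filtration on each $\cA_\ell$, with associated graded complex $(M^{\geqslant0},d^+)$. We conclude by Lemma~\ref{lem:Koszul}.

(A2) Now give the letters of $Y_j$ the height $j-1$. The total height is preserved by $d^-$ and raised by $d^+$. On $\cH_r$ it is bounded below, and $\cH_r$ is the product of its finite-dimensional components of given height. The differential $d^-$ preserves the highest level, and the pure monomials span a direct summand for it. So these components are acyclic for $d^-$, by Lemma~\ref{lem:Koszul}. A cycle of $(\cH_r,D)$ can therefore be removed one height at a time, and the sum of the successive primitives belongs to $\cH_r$. Hence $(\cH_r,D)$ is acyclic.

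The monomials of $\cH_r$ which involve $X_{-1}$ span the component of length $r+2$ of $S^+(X_{-1})\otimes\cA=\Phi_V(\cA)$, and $\kappa_0=\kappa$. We get a short exact sequence of complexes
\begin{equation}\label{eq:SES}
0\to\Phi_V(\cA)_{r+2}\to(\cH_r,D)\to(\cH'_r,d)\to0\ .
\end{equation}
Its connecting map $h\mapsto\{\kappa,h\}$ is thus a quasi-isomorphism. Up to sign, it is the map of (A2).

(A3) The complex $(S(s^{-1}U)\otimes\cA,\{\kappa,-\})$ is the tensor product of the Koszul complex of the surjection $Y_0\to s^{-1}U$ with the graded space $S^+(X_0)\otimes(\kk\oplus M^{\geqslant1})$. Its homology lies in the part with no letter from $U$. Removing this part leaves $\Phi_U(\cA)$, whose homology therefore lies in the part with one such letter.
\end{proof}

\subsection{The noncommutative comb}
Let $\cP=\DPois$. A double bracket cuts two words and exchanges their tails, so connectedness has to be replaced by a condition on consecutive letters. We also need a letter $t$ of degree $0$ to encode the product. We set
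\[
\begin{array}{lll}
X_j=(sV)^*\ ,&Y_j=sV\oplus\kk\,st&\quad(j\text{ even}),\\[2pt]
X_j=V\oplus\kk\,t\ ,&Y_j=V^*&\quad(j\text{ odd}),
\end{array}
\]
with no $Y_{-1}$, and we write $t_j$ and $st_j$ for the copies of level $j$. The letters $t$ and $st$ have length $0$, and all the other ones have length $1$. Evaluation defines a graded skew-symmetric pairing of degree $0$ on each $X_j\oplus Y_j$, $j\geqslant 0$, with $t$ and $st$ in its kernel. We extend it by zero to all letters. The formula $\db{x}{y}=\langle x,y\rangle\,1\otimes1$ defines a double Poisson bracket on the free unital algebra on these letters.

Let $\kappa_j\in X_{j-1}\otimes X_j$ be the canonical element of $V\otimes(sV)^*$, viewed as a cyclic word of degree $-1$. Let $d_t$ be the derivation which sends $st_j$ to $t_{j+1}-t_{j-1}$ and kills the other letters. It only involves central letters, so it is a derivation of the double bracket. As before, we have a differential
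\[D=d_V+d_t+\sum_{j\geqslant0}\{\kappa_j,-\}=d_V+d^-+d^+\ ,\]
where $d^\pm$ kills every $X_j$ and maps $Y_j$ isomorphically onto $X_{j\pm1}$. The letters of $V\subset X_{-1}$ are called \emph{external}. On words without external letters, we use the differential $d=D-\{\kappa_0,-\}$.

\begin{definition}[Walk]
A \emph{walk} is a non-empty word in which any two consecutive letters belong to adjacent vertices of the comb. A \emph{closed walk} is a cyclic word with the same property.
\end{definition}

The comb is bipartite. The vertices $X_{2i}$ and $Y_{2i+1}$ form one of its two classes, and they only carry letters of length $1$. So every other letter of a walk has length $1$, and the length bounds the number of letters.

Let $\cA$ be the span of the walks without external letters which start and end in $X_0$. It is finite-dimensional in each length, and $\cA_1=X_0$. We equip it with the product
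\[u\cdot v:=u\,t_{-1}\,v\ .\]
For $r\geqslant1$, let $\cH_r$ be the space of possibly infinite sums of closed walks of length $r+2$. Let $\cH'_r$ be the subspace of those without external letters, and let $\dd=\prod_{r\geqslant1}\cH'_r$.

\begin{lemma}\label{lem:Walks}
The double bracket and the differential $d$ make $\cA$ into a bracket algebra. The space $\dd$ is a dg Lie algebra, and $\cH'_r$ acts on $\cA$ by derivations which raise the length by $r$.
\end{lemma}

\begin{proof}
In all the walks considered, both neighbours of a letter of $Y_j$ lie in $X_j$. Replacing this letter by one of $X_{j\pm1}$ gives a walk, so $D$ preserves $\cH_r$, and $d$ preserves $\cA$ and $\cH'_r$.

Let $u=u'yu''$ and $v=v'xv''$ be walks in $\cA$, with $y\in Y_j$ and $x\in X_j$. Contracting these two letters produces the words $u'v''$ and $v'u''$. The word $u'$ ends in $X_j$, and the word $u''$ starts in $X_j$. So each of them can take the place of $x$, next to $v''$ and $v'$ respectively, and both words belong to $\cA$. This includes the cases where $v'$ or $v''$ is empty, which force $j=0$. Since $t_{-1}$ is central for the double bracket, the Leibniz rule holds for the product $u\cdot v$, and the derivations $\{h,-\}$ and $d$ respect this product.

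The same argument shows that the bracket of two closed walks is a sum of closed walks, and that the bracket of a closed walk without external letters with an element of $\cA$ lies in $\cA$. Brackets of infinite sums are defined, because only finitely many closed walks of given length pass through a given level.
\end{proof}

\begin{proposition}\label{prop:NCComb}
The pair $(\cA,\dd)$ satisfies \textup{(A1)--(A3)} for $\DPois$.
\end{proposition}

\begin{proof}
(A1) Give the letters of $X_j$ the height $j$ and those of $Y_j$ the height $j+1$. Filtering by the total height, we reduce to the differential $d^+$. The heights along a walk form a path with steps $\pm1$, from $0$ to $0$, which is preserved by $d^+$. Fix this path. At a local maximum of height $j+1\geqslant1$, the letter is arbitrary in $Y_j\oplus X_{j+1}$. At every other position, it belongs to some $X_i$. So the summand of this path is a tensor product of complexes, with one acyclic factor $Y_j\to X_{j+1}$ for each local maximum of positive height. Only the paths of heights $0,-1,0,\ldots,-1,0$ contribute to the homology. They span the words $a_1t_{-1}a_2\cdots t_{-1}a_n$ with $a_i\in X_0$, that is the subalgebra $T^+(\cA_1)$.

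(A2) Now give the letters of $Y_j$ the height $j-1$, and consider closed walks with a marked first letter. Their heights form a cyclic path with steps $\pm1$ and values $\geqslant-1$, which is preserved by $d^-$. The summand of a given path is a tensor product of complexes, with one acyclic factor $Y_j\to X_{j-1}$ for each local minimum. This includes the minima of height $-1$. Every cyclic path has a local minimum, so all these summands are acyclic. They remain so after fixing the length and taking coinvariants under rotation. Since $d^+$ raises the total height, $(\cH_r,D)$ is acyclic, as in Proposition~\ref{prop:ComComb}.

Both neighbours of an external letter lie in $X_0$. Cutting at the external letters thus identifies the span of the closed walks which contain one with $\Phi_V(\cA)$. We obtain again the exact sequence \eqref{eq:SES}, whose connecting map is the map of (A2).

(A3) Replace $X_{-1}$ by $U\oplus\kk t$, and consider the span of all closed walks with the differential $\{\kappa,-\}$. This differential replaces a letter of $sV\subset Y_0$ by its image in $U$. These two kinds of letters have the same allowed neighbours. So the complex is a sum of coinvariants of tensor products, whose factors are copies of the complex $sV\to U$ and spaces with zero differential. As $q$ is surjective, its homology lies in the part with no letter from $U$. Removing this part leaves $\Phi_U(\cA)$, and (A3) follows.
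\end{proof}

\begin{remark}
The algebra $\cA$ is made of finite sums and is contracted by $d^+$, whereas $\cH_r$ is made of infinite sums and is contracted by $d^-$. Both features are needed. The first one allows us to transpose the bracket. The second one allows the Maurer--Cartan element $\theta$ to involve all levels in each order, while only finitely many of its terms act on any given element of $W$.
\end{remark}

\subsection{The rectification theorems}
By Propositions~\ref{prop:Reduction}, \ref{prop:ComComb} and~\ref{prop:NCComb}, every finite-dimensional complex $V$ has a versal model, for both properads. It is natural with respect to the isomorphisms of $V$.

\begin{theorem}[Rectification]\label{thm:Main}
Let $\cP$ be $\LieB$ or $\DPois$. Every $\cP_\infty$-gebra $A$ with finite-dimensional homology is related by a zig-zag of quasi-isomorphisms to a dg $\cP$-gebra $\R(A)$. The graded $\cP$-gebra underlying $\R(A)$ depends only on the graded vector space $H(A)$. Two such gebras $A$ and $B$ are $\infty$-quasi-isomorphic if and only if $\R(A)$ and $\R(B)$ are isomorphic.
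\end{theorem}

\begin{proof}
By (P1), $A$ is $\infty$-quasi-isomorphic to a structure $\beta$ on $V=H(A)$. Set $\R(A)=\R(V,\beta)$. The first two claims follow from Theorem~\ref{thm:Criterion}~(1) and (P2).

If $A$ and $B$ are $\infty$-quasi-isomorphic, then so are the chosen structures on $H(A)$ and $H(B)$, by (P1). The first component of such an $\infty$-quasi-isomorphism is an isomorphism. If we use it to identify the two spaces and their versal models, we get an $\infty$-isotopy. So $\R(A)\cong\R(B)$ by Theorem~\ref{thm:Criterion}~(2). The converse follows from the first claim.
\end{proof}

\begin{remark}
As in the operadic case, $\R(A)$ is the cobar construction of a conilpotent dg coalgebra, so its underlying dg Lie or associative algebra is cofibrant. Theorem~\ref{thm:Criterion}~(3) also rectifies families: the Kan complex of $\cP_\infty$-gebra structures on $V$ is equivalent to the Kan complex $\MC_\bullet(\dd)$ of Hamiltonian perturbations of the differential of $W$.
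\end{remark}

\begin{theorem}[Rectification of $\infty$-morphisms]\label{thm:Morphisms}
Let $\cP$ be $\LieB$ or $\DPois$, and let $g\colon A\rightsquigarrow B$ be an $\infty$-morphism between finite-dimensional dg $\cP$-gebras. There are a dg $\cP$-gebra $R$, a strict quasi-isomorphism $e\colon R\to A$ and a strict morphism $h\colon R\to B$ such that $h$ is homotopic to $g\circledcirc e$. In particular, $A$ and $B$ are $\infty$-quasi-isomorphic if and only if they are related by a span of quasi-isomorphisms of dg $\cP$-gebras.
\end{theorem}

\begin{proof}
Choose a finite-dimensional acyclic complex $N$ and a surjective chain map $k\colon N\to B$. Extend the operations of $A$ by zero to $V=A\oplus N$, so that the projection $\pi\colon V\to A$ is a strict quasi-isomorphism. Since $k$ is null-homotopic, a gauge flow carries $g\circledcirc\pi$ to an $\infty$-morphism $g'$ whose first component $(g_{(0)},k)$ is surjective.

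Let $f\colon R\rightsquigarrow V$ be given by Theorem~\ref{thm:Criterion}. Its first component is the identity on $V\subset R$. So Proposition~\ref{prop:Strict} applies to $\pi\circledcirc f$ and to $g'\circledcirc f$, which are thus homotopic to strict morphisms $e$ and $h$. Composition is compatible with homotopies by (P3), and we get
\[h\simeq g'\circledcirc f\simeq g\circledcirc\pi\circledcirc f\simeq g\circledcirc e\ .\]
Gauge flows do not change the map induced on homology. Hence $e$ is a quasi-isomorphism, and so is $h$ when $g$ is an $\infty$-quasi-isomorphism. The remaining implication is (P2).
\end{proof}

\section{Obstructions to rectification}\label{sec:Obstructions}

Every element of a tensor product has finite rank. We derive from this fact two constraints on the homotopy types of strict gebras, one on traces and one on ranks. Neither has a counterpart for algebras over operads.

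\subsection{Involutive Frobenius gebras}
A \emph{Frobenius gebra} has a commutative associative product $\mu$ and a cocommutative coassociative coproduct $\Delta$ such that
\[\Delta(au)=\Delta(a)(1\otimes u)=\Delta(a)(u\otimes1)\ .\]
It is \emph{involutive} when $\mu\Delta=0$. The properad $\Frob$ of involutive Frobenius gebras is the Koszul dual of $\LieB$, so it is Koszul \cite{Val07}.

\begin{lemma}[Trace identity]\label{lem:Trace}
Let $F$ be a dg Frobenius gebra whose homology is finite-dimensional and has zero product. Let $a\in F_0$ be a cycle and let $y\in(F\otimes F)_1$ satisfy $dy=\Delta(a)$. If $y(1\otimes u-u\otimes1)$ is a boundary for every cycle $u$, then $\mu(y)$ is a boundary.
\end{lemma}

\begin{proof}
We may assume $\kk$ algebraically closed. Let $\phi$ be a linear form on $F_1$ which vanishes on boundaries. We must show that $\phi(\mu(y))=0$. Set $w=(\id\otimes\phi)(y)\in F_0$, and consider the operators of degree $0$
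\[Y(u)=(\id\otimes\phi)\big(y(1\otimes u)\big)\ ,\qquad L(u)=(\id\otimes\phi)\big(y(u\otimes1)\big)=wu\ .\]
The operator $Y$ has finite rank, and its supertrace is $\phi(\mu(y))$. By the Frobenius relation, $Y-L$ is a chain map. By assumption, it vanishes on homology.

Let $J$ be the span of the elements $(\id\otimes\psi)\Delta(a)$, for all homogeneous linear forms $\psi$. It is a finite-dimensional subcomplex, and it is an ideal by the Frobenius relation. It contains $dw=-(\id\otimes\phi)\Delta(a)$. So $[d,Y]=[d,L]$ takes values in $J$. Choose a decomposition of complexes $F=N\oplus N'$, where $N$ is finite-dimensional and contains $J$, and where $N'$ is acyclic. For an operator $T$ of degree $0$ such that $[d,T]$ takes values in $J$, let $\tau(T)$ be the supertrace of its diagonal block on $N$. This linear form has three properties.
\begin{enumerate}
\item If $T$ is a chain map, then $\tau(T)$ is its supertrace on $H(F)$.
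\item If $T$ has finite rank, then $\tau(T)=\str(T)$. Indeed, its block on $N'$ is a chain map of finite rank on an acyclic complex, so it has supertrace $0$.
\item If $T(J)\subset J$, then $T$ induces a chain map of $F/J=N/J\oplus N'$, and $\tau(T)$ is the supertrace of $T$ on $J\oplus H(F/J)$.
\end{enumerate}
By (1) and (2), we have $\tau(L)=\tau(Y)=\phi(\mu(y))$.

Let $\Lambda$ consist of $0$ and of the eigenvalues of $L$ on $J\oplus H(F/J)$. Choose a polynomial $Q(z)$ congruent to $\lambda$ modulo $(z-\lambda)^{1+\dim J}$ for every $\lambda\in\Lambda$. By (3), we have $\tau(Q(L))=\tau(L)$. Since $Q(0)=0$, the operator $Q(L)$ is the multiplication by an element $Q(w)$ of $F$. The derivative $Q'(L)$ vanishes on $J$, so $dQ(w)=Q'(L)(dw)=0$. The product of $H(F)$ is zero, so $Q(L)$ is a chain map which vanishes on homology. By (1), we get $\tau(L)=\tau(Q(L))=0$.
\end{proof}

Let $\iota\in\Frob^{\ac}(1,1)$ be the element of weight $2$ given by the relation $\mu\Delta$. Let $V=\kk a\oplus\kk b$, with $|a|=0$, $|b|=1$ and zero differential. Define $\alpha(\iota)$ by $a\mapsto b$ and $b\mapsto0$, and let $\alpha$ vanish in all other arities and weights. Since $\alpha(\iota)^2=0$, this is a homotopy involutive Frobenius gebra.

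\begin{theorem}\label{thm:Frob}
The gebra $(V,\alpha)$ is not $\infty$-quasi-isomorphic to any dg involutive Frobenius gebra.
\end{theorem}

\begin{proof}
Suppose that $f\colon V\rightsquigarrow F$ is an $\infty$-quasi-isomorphism with $F$ strict. We write $a$ and $b$ for their images under $f_{(0)}$. In weight $1$, Equation~\eqref{eq:Morph} shows that the product of $H(F)$ vanishes and that $\Delta(a)=dy$, where $y=\pm f(s\Delta)(a)$.

Now evaluate \eqref{eq:Morph} on an element $c$ of weight $2$, that is on a relation. Since $\alpha$ vanishes in weight $1$, the term $f\rhd\alpha$ is $\alpha(c)$ followed by copies of $f_{(0)}$. The other term on the right is, up to sign, the relation itself, in which the operation applied first is replaced by the corresponding component of $f$. For $c=\iota$, we find that $\mu(y)$ is homologous to $\pm b$. For the relation $\Delta(a)(1\otimes u-u\otimes1)$, on which $\alpha$ vanishes, we find that $y(1\otimes u-u\otimes1)$ is a boundary for $u=a$ and $u=b$. This expression is a chain map in $u$, so it is a boundary for every cycle $u$. By Lemma~\ref{lem:Trace}, $b$ is a boundary in $F$, which is a contradiction.
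\end{proof}

\subsection{Infinite-dimensional homology}
The finiteness assumption of Theorem~\ref{thm:Main} cannot be dropped. The proof bounds the number of products needed to write a higher operation, in the spirit of the strength of polynomials of Ananyan--Hochster \cite{AH20}.

\begin{theorem}\label{thm:Infinite}
Let $\cP$ be $\LieB$ or $\DPois$. There is a $\cP_\infty$-gebra of countable dimension which is not $\infty$-quasi-isomorphic to any dg $\cP$-gebra.
\end{theorem}

\begin{proof}
Let $c_m$ be the generator of the $\Sy$-bimodule $\cC(m,n)$, where $n=1$ for $\LieB$ and $n=m$ for $\DPois$. It has weight $m-1$ and only involves the generator with two outputs. It is invariant up to sign under $\Sy_m$, respectively under the cyclic group. Let $V$ have zero differential and a basis formed by $v$ of degree $0$, by $y_{m,j}$ of degree $1$, and by $z_{m,j}$ of degree $-1$, for $m\geqslant2$ and $1\leqslant j\leqslant m^3$. Let $\beta(c_m)$ send $v^{\otimes n}$ to the signed symmetrisation of
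\[\sum_{j}y_{m,j}^{\otimes(m-1)}\otimes z_{m,j}\]
under this group, and let it vanish on the other basis tensors. Let $\beta$ vanish in all other arities. Any composite of two operations is zero, so $\beta$ is a $\cP_\infty$-gebra structure.

Suppose that $f\colon(F,\alpha)\rightsquigarrow(V,\beta)$ is an $\infty$-quasi-isomorphism with $F$ strict. Choose a cycle $w\in F_0$ with $f_{(0)}(w)=v$. Write its cobracket, respectively $\db{w}{w}$, as a finite sum $\sum_{i=1}^rw_i\otimes w_{r+i}$. Fix $m>r$ with $m\geqslant2$, and set $y(\lambda)=\sum_l\lambda_l\,y_{m,l}^*$, where the $\lambda_l$ are $m^3$ variables. Evaluate \eqref{eq:Morph} on $c_m$ and on $w^{\otimes n}$, and pair the result with $y(\lambda)^{\otimes(m-1)}\otimes z_{m,j}^*$.

The left-hand side is zero. In $\beta\lhd f$, the operation $\beta(c_{m'})$ always has an output $z_{m',l}$, so only $m'=m$ contributes. This gives a non-zero multiple of $\lambda_j^{m-1}$. Each term of $f\rhd\alpha$ is a product of two components of $f$, and one of them has all its outputs paired with $y(\lambda)$. So $\lambda_j^{m-1}$ belongs, for every $j$, to the ideal generated by the homogeneous polynomials
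\[\big\langle y(\lambda)^{\otimes k},\,f(c_k)(w,\ldots,w_i,\ldots,w)\big\rangle\ ,\qquad1\leqslant k<m\ ,\quad1\leqslant i\leqslant2r\ .\]
The element $w_i$ has at most $k$ possible positions, so there are at most $rm(m-1)<m^3$ such polynomials. They have positive degrees, and hence a common non-trivial zero over the algebraic closure of $\kk$. This is a contradiction.
\end{proof}

\end{document}
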